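# A short proof of Fernando's theorem on the fibers of spectral maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dense inclusion $N\subset M$ of semialgebraic sets induces a map between the Zariski spectra of their rings of bounded continuous semialgebraic functions. Fernando determined which fibers are finite, and their size, when $M$ is pure dimensional and $N$ is locally compact. We give a short proof using only textbook semialgebraic geometry. It computes every fiber, for every dense inclusion, from the star of a single simplex.

## 1. Introduction

All subsets of $\mathbb R^m$ below are semialgebraic. A bar denotes closure in $\mathbb R^m$, and $\dim\varnothing=-\infty$. Let $\mathcal S(X)$ be the ring of continuous semialgebraic functions on $X$, and let $\mathcal S^*(X)$ be its subring of bounded functions. The zero set of $f$ is $Z(f)$.

Fix a dense subset $N$ of $M\subset\mathbb R^m$, and put
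$$Y=M\setminus N,\qquad A=\mathcal S^*(M)\subset B=\mathcal S^*(N).$$
We study the map $\pi:\operatorname{Spec}B\to\operatorname{Spec}A$, $\mathfrak q\mapsto\mathfrak q\cap A$.

A prime of $\mathcal S^*(X)$ **adheres** to $S\subset X$ if it contains every function vanishing on $S$. If points are identified with their maximal ideals, this says that the prime lies in the closure of $S$ in the spectrum.

### The known result

Let $\rho$ be the set of points of $M$ with no compact neighborhood in $M$. For a prime $\mathfrak p$ of $A$ not adhering to $\rho$, Fernando [F] defines the *threshold* $\widehat{\mathfrak p}$ as follows.

- If some element of $\mathfrak p$ has no zeros, then $\widehat{\mathfrak p}=\mathfrak m\cap A$. Here $\mathfrak m$ is the maximal ideal of $\mathcal S(M)$ for which $\mathfrak m\cap A$ and $\mathfrak p$ lie in a common maximal ideal of $A$.
- Otherwise, $\widehat{\mathfrak p}$ is maximal among the primes inside $\mathfrak p$ that contain no function with zero set $\rho$.

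Lemma 4 below includes the existence and uniqueness of these ideals.

**Theorem A** (Fernando [F, Theorem 1.4]). *Let $M$ have pure dimension $d$, let $N$ be locally compact, and let $\mathfrak p$ adhere to $Y$ but not to $\rho$. Then $\pi^{-1}(\mathfrak p)$ is finite if and only if*
$$\min\{\dim Z(f):f\in\widehat{\mathfrak p}\,\mathcal S(M)\}=d-1.$$
*In that case its size is the number of minimal primes of $A$ contained in $\widehat{\mathfrak p}$, or equivalently in $\mathfrak p$.*

The only earlier proof I know is the one in [F]. It compares lengths of chains of primes in $A$ and $B$, using Hardt triviality and auxiliary compactifications. It also relies on a going-up theorem [FG1], the structure of non-refinable chains of primes [F2], and a formula for transcendence degrees of residue fields [FG2].

### What is new

Let $\mathfrak p$ be any prime of $A$. Let $\delta$ be the least dimension of a set $C\subset M$ to which $\mathfrak p$ adheres, and fix such a $C$. After a semialgebraic homeomorphism, $M$, $N$ and $C$ are unions of open simplices of a finite simplicial complex. In particular, $M$ is bounded.

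By Lemma 2(a) below, $\mathfrak p$ adheres to an open simplex $\tau\subset C$, necessarily of dimension $\delta$. We call $\tau$ a **carrier** of $\mathfrak p$. Let $\sigma_1,\dots,\sigma_s$ be the open simplices in $M$ having $\tau$ as a proper face. Let $e$ be the largest dimension of $\tau,\sigma_1,\dots,\sigma_s$. It is the local dimension of $M$ at each point of $\tau$.

Those of these simplices that have dimension $e$ are open in $M$, so they lie in $N$ by density. Thus $e>\delta$ if $\tau\subset Y$, and the following cases are exhaustive.

**Theorem B.** *For every dense inclusion $N\subset M$ and every prime $\mathfrak p$ of $A$:*

1. *If $\tau\subset Y$ and $e\ge\delta+2$, then $\pi^{-1}(\mathfrak p)$ is infinite.*
2. *If $\tau\subset Y$ and $e=\delta+1$, then $\pi^{-1}(\mathfrak p)$ has exactly $s$ points, and $\mathfrak p$ contains exactly $s$ minimal primes.*
3. *If $\tau\subset N$, then $\pi^{-1}(\mathfrak p)$ is a single point.*

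The main simplification is in case 2. A bounded function on $\sigma_i$ extends continuously to all of $\tau$ except a set of dimension less than $\delta$. After multiplication by an element of $A\setminus\mathfrak p$, it therefore comes from $A$. This replaces the whole analysis of chains of primes.

Sections 2–4 prove cases 1 and 2 and deduce Theorem A. Section 5 proves case 3. Section 6 recovers the other two main theorems of [F], and shows that one assertion there needs an extra hypothesis.

**Credit.** Counting the simplices around a face, and separating primes by sets that meet only along that face, are ideas from [F]. The number $\delta$ adapts the semialgebraic depth of [FG2]. Lemmas 1 and 2 are essentially known [GJ, FG1, F], and Lemma 3 is folklore. The ideal in Lemma 4 is modeled on the Gelfand–Kolmogorov theorem [GJ, Chapter 7]. All four lemmas are proved here.

### Standard facts used

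Besides Tarski–Seidenberg and the triangulation theorem [BCR, 9.2.1], used as above, we need only the following.

- **Dimension** ([BCR, §2.8], [D, Chapters 3–4]). For $S\ne\varnothing$ we have $\dim(\overline S\setminus S)<\dim S=\dim\overline S$. A semialgebraic graph has the dimension of its domain. A subset of $\mathbb R^m\times\mathbb R$ with infinite fiber over each point of $E$ has dimension at least $\dim E+1$. A function with semialgebraic graph on an open simplex is continuous outside a subset of smaller dimension.
- **Łojasiewicz's inequality** [BCR, 2.6.7]. If $K$ is compact, $f,g\in\mathcal S(K)$ and $Z(f)\subset Z(g)$, then $|g|^k\le c|f|$ for some integer $k\ge1$ and some $c>0$.

## 2. Three lemmas

**Lemma 1.** *Let $U\subset X$ and $b\in\mathcal S^*(U)$, and let $h\in\mathcal S^*(X)$ vanish outside $U$. Then $hb$, extended by zero, belongs to $\mathcal S^*(X)$.*

*Proof.* It is continuous on the open set $\{h\neq0\}\subset U$, and its absolute value is at most a constant times $|h|$. ∎

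Adherence to $S$ depends only on the closure of $S$ in $X$. It persists when $S$ or the prime is enlarged, and when the prime is contracted along a restriction homomorphism. Every prime adheres to $X$, and none adheres to $\varnothing$.

**Lemma 2.** *Let $\mathfrak p$ be a prime of $\mathcal S^*(X)$, and let $S,T\subset X$.*

(a) *If $\mathfrak p$ adheres to $S\cup T$, it adheres to $S$ or to $T$.*

(b) *If $\mathfrak p$ adheres to $S$ and to $T$, it adheres to $X\cap\overline S\cap\overline T$.*

(c) *If $\mathfrak p$ adheres to $S$, $g\in\mathfrak p$, and $f\in\mathcal S^*(X)$ satisfies $|f|\le|g|$ on $S$, then $f\in\mathfrak p$.*

(d) *$\mathfrak p$ adheres to $S$ if and only if it is the contraction of a prime of $\mathcal S^*(S)$.*

*Proof.* (a) If $f,g\notin\mathfrak p$ vanish on $S$ and $T$ respectively, then $fg\notin\mathfrak p$ vanishes on $S\cup T$.

(b) Let $f$ vanish on $W=X\cap\overline S\cap\overline T$. On $X\setminus W$ put
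$$b=\frac{\operatorname{dist}(\cdot,S)}{\operatorname{dist}(\cdot,S)+\operatorname{dist}(\cdot,T)}.$$
By Lemma 1, $fb\in\mathcal S^*(X)$. Since $fb$ vanishes on $S$ and $f-fb$ vanishes on $T$, we get $f\in\mathfrak p$.

(c) The function $u=\max(f^2,g^2)$ agrees with $g^2$ on $S$, so $u\in\mathfrak p$. Lemma 1, with $U=\{u\ne0\}$, gives $f\cdot(f^2/u)\in\mathcal S^*(X)$. So $u$ divides $f^3$, and $f\in\mathfrak p$.

(d) A contracted prime contains the kernel of restriction, so it adheres to $S$. Conversely, let $\mathfrak p$ adhere to $S$. Suppose $a\in\mathcal S^*(X)$ and $a|_S=\sum b_ip_i|_S$, with $b_i\in\mathcal S^*(S)$ and $p_i\in\mathfrak p$. Then $a^2\le c\sum p_i^2$ on $S$ for some constant $c$, so $a\in\mathfrak p$ by (c).

Thus $\mathfrak p\,\mathcal S^*(S)$ misses the multiplicative set $\{a|_S:a\notin\mathfrak p\}$. It is therefore contained in a prime missing that set, and this prime contracts to $\mathfrak p$. ∎

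**Lemma 3.** *Let $\sigma$ be an open simplex and $\tau$ an open face of codimension one. Let $f:\sigma\to\mathbb R$ be bounded with semialgebraic graph, but not necessarily continuous. Then the set $E$ of points of $\tau$ at which $f$ has no limit satisfies $\dim E<\dim\tau$.*

*Proof.* The set $D\subset\sigma$ of discontinuities of $f$ has dimension at most $\dim\tau$. Hence $\overline D\cap\tau\subset\overline D\setminus D$ has dimension less than $\dim\tau$.

Let $x\in E\setminus\overline D$. Every small ball around $x$ meets $\sigma$ in a convex set on which $f$ is continuous. On that set $f$ takes every value strictly between its lower and upper limits at $x$. So, if $\Gamma$ is the graph of $f$, the fiber of $\overline\Gamma\setminus\Gamma$ over $x$ is infinite. Therefore
$$\dim(E\setminus\overline D)+1\le\dim(\overline\Gamma\setminus\Gamma)<\dim\Gamma=\dim\tau+1.\qquad∎$$

## 3. Proof of Theorem B, cases 1 and 2

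We first record that, for any carrier $\tau$,
$$\mathfrak p\text{ adheres to }S\quad\Longrightarrow\quad\dim(\overline S\cap\tau)=\delta.\tag{$*$}$$
Indeed, $M\cap\overline S\cap\overline\tau$ has dimension at least $\delta$ by Lemma 2(b), while $\dim(\overline\tau\setminus\tau)<\delta$. In particular, the open simplices of $M$ to which $\mathfrak p$ adheres are exactly $\tau,\sigma_1,\dots,\sigma_s$.

Assume for the rest of this section that $\tau\subset Y$.

**Step 1: lower bounds.** Let $(S_j)$ be a family of subsets of $N$ with
$$\tau\subset\overline{S_j},\qquad \overline{S_j}\cap\overline{S_k}=\overline\tau\quad(j\ne k).$$
Since $\mathfrak p$ adheres to $S_j$, Lemma 2(d) gives a prime of $\mathcal S^*(S_j)$ over $\mathfrak p$. Its contraction $\mathfrak q_j$ to $B$ lies in $\pi^{-1}(\mathfrak p)$ and adheres to $S_j$.

No prime in the fiber adheres to two members of the family. Otherwise, by Lemma 2(b), it would adhere to $N\cap\overline\tau\subset\overline\tau\setminus\tau$. So would $\mathfrak p$, contrary to the definition of $\delta$. Hence the $\mathfrak q_j$ are distinct.

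In case 1, take $\sigma_i\subset N$ of dimension $e\ge\delta+2$. Its open face opposite $\tau$ has positive dimension. For each point $y$ of that face, let $S_y\subset\sigma_i$ be the open simplex spanned by $y$ and the vertices of $\tau$. This infinite family proves case 1.

In case 2, which we assume from now on, the family $\sigma_1,\dots,\sigma_s$ gives at least $s$ points in the fiber.

**Step 2: the upper bound.** Each $\mathfrak q\in\pi^{-1}(\mathfrak p)$ adheres to an open simplex in $N$. Since $\mathfrak p$ adheres to it too, it is some $\sigma_i$. We show that $i$ determines $\mathfrak q$.

Let $f\in B$. By Lemma 3, taking limits extends $f|_{\sigma_i}$ to a bounded continuous semialgebraic function $\tilde f$ on $\sigma_i\cup(\tau\setminus E)$, where $E\subset\tau$ and $\dim E<\delta$. Put
$$U=(\tau\setminus E)\cup\sigma_1\cup\dots\cup\sigma_s.$$
Each $\sigma_j$ has one vertex $v_j$ that is not a vertex of $\tau$. The simplicial map fixing $\tau$ and sending every $v_j$ to $v_i$ gives a retraction $r:U\to\sigma_i\cup(\tau\setminus E)$.

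The set $M\setminus U$ is the union of $E$ and of simplices to which $\mathfrak p$ does not adhere. By Lemma 2(a), some $h\in A\setminus\mathfrak p$ vanishes on $M\setminus U$. By Lemma 1, $a=h\cdot(\tilde f\circ r)$ belongs to $A$.

Now $hf-a$ vanishes on $\sigma_i$, so it lies in $\mathfrak q$. Since $h\notin\mathfrak q$,
$$f\in\mathfrak q\iff a\in\mathfrak p.$$
The construction of $a$ used only $f$, $i$ and $\mathfrak p$. So $i$ determines $\mathfrak q$, and the fiber has exactly $s$ points.

**Step 3: the minimal primes.** For $S\subset\sigma_i$, the prime $\mathfrak p$ adheres to exactly one of $S$ and $\sigma_i\setminus S$. It adheres to at least one by Lemma 2(a). If it adhered to both, Lemma 2(b) and $(*)$ would give
$$\dim\bigl(\tau\cap\overline S\cap\overline{\sigma_i\setminus S}\bigr)=\delta.$$
The indicator function of $S$ on $\sigma_i$ has no limit at any point of this set, contradicting Lemma 3.

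We may therefore define
$$\begin{aligned}
\mathfrak a_i&=\{f\in A:\mathfrak p\text{ adheres to }\sigma_i\cap Z(f)\}\\
&=\{f\in A:\mathfrak p\text{ does not adhere to }\sigma_i\setminus Z(f)\}.
\end{aligned}$$
By Lemma 2(a), the second description shows that $\mathfrak a_i$ is an ideal. The first shows that it is prime and contained in $\mathfrak p$. These primes are pairwise incomparable, because $\operatorname{dist}(\cdot,\sigma_i)\in\mathfrak a_i\setminus\mathfrak a_j$ for $j\ne i$.

Let $\mathfrak r\subset\mathfrak p$ be any prime. It adheres to an open simplex of $M$, which must be one of $\tau,\sigma_1,\dots,\sigma_s$. As $\tau\subset\overline{\sigma_1}$, it adheres to some $\sigma_i$. If $f\in\mathfrak a_i$, then $\mathfrak p$ does not adhere to $\sigma_i\setminus Z(f)$, so neither does $\mathfrak r$. Hence $\mathfrak r$ adheres to $\sigma_i\cap Z(f)$, and $f\in\mathfrak r$.

So every prime inside $\mathfrak p$ contains some $\mathfrak a_i$. The minimal primes inside $\mathfrak p$ are thus exactly $\mathfrak a_1,\dots,\mathfrak a_s$. ∎

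## 4. Proof of Theorem A

It remains to express the threshold in terms of adherence. Put
$$\mathfrak P=\{f\in\mathcal S(M):\mathfrak p\text{ adheres to }Z(f)\}.$$
This is a prime ideal by Lemma 2(a) and (b), and $\mathfrak P\cap A\subset\mathfrak p$. Dividing $f$ by $1+|f|$ shows that $\mathfrak P\cap A$ generates $\mathfrak P$. Since $\operatorname{dist}(\cdot,\tau)\in\mathfrak P$,
$$\min\{\dim Z(f):f\in\mathfrak P\}=\delta.\tag{$**$}$$

**Lemma 4.** *If $\mathfrak p$ does not adhere to $\rho$, then $\widehat{\mathfrak p}=\mathfrak P\cap A$.*

*Proof.* **First case: some $w\in\mathfrak p$ has no zeros.** Given $f\in\mathcal S(M)\setminus\mathfrak P$, choose $h\in A\setminus\mathfrak p$ vanishing on $Z(f)$. By Lemma 2(c), $\mathfrak p$ does not adhere to $\{|h|\le|w|\}$. So it adheres to $T=\{|h|\ge|w|\}$, which is closed in $M$ and disjoint from $Z(f)$. Then $\operatorname{dist}(\cdot,T)\in\mathfrak P$, and $f^2+\operatorname{dist}(\cdot,T)$ is a unit of $\mathcal S(M)$. Hence $\mathfrak P$ is maximal, and it has the property required of $\mathfrak m$.

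No other maximal ideal $\mathfrak m$ has that property. Indeed, write $1=f+g$ with $f\in\mathfrak P$ and $g\in\mathfrak m$. Then $f^2/(f^2+g^2)\in\mathfrak p$ and $g^2/(f^2+g^2)\in\mathfrak m\cap A$ have sum $1$.

**Second case: every element of $\mathfrak p$ has a zero.** By hypothesis, $\mathfrak P\cap A$ contains no function with zero set $\rho$. Let $\mathfrak r\subset\mathfrak p$ be any prime with this property. We must show that $\mathfrak r\subset\mathfrak P$.

Put $u=\operatorname{dist}(\cdot,\overline M\setminus M)\in A$, or $u=1$ if $M$ is compact. Then $Z(u)=\rho$, so $u\notin\mathfrak r$. Let $f\in\mathfrak r$, and let $g\in A$ vanish on $Z(f)$.

The closure $K$ of the graph of $(f,ug)$ is compact, and $(x,0,t)\in K$ implies $t=0$. For $x\in M$ this holds because $Z(f)\subset Z(g)$. For $x\notin M$ it holds because $u$ tends to $0$ at $x$ and $g$ is bounded. Łojasiewicz's inequality on $K$ gives $|ug|^k\le c|f|$.

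By Lemma 2(c), $ug\in\mathfrak r$, so $g\in\mathfrak r\subset\mathfrak p$. Thus $\mathfrak p$ adheres to $Z(f)$, that is, $f\in\mathfrak P$. ∎

*Proof of Theorem A.* Being dense and locally compact, $N$ is open in $M$, so $Y$ is closed in $M$. By $(*)$, $\tau$ meets $Y$, and hence $\tau\subset Y$. Pure dimensionality gives $e=d$.

By cases 1 and 2 of Theorem B, the fiber is finite exactly when $\delta=d-1$. By Lemma 4 and $(**)$, $\delta$ is the minimum in the statement. A finite fiber has $s$ points, and the $s$ minimal primes $\mathfrak a_i$ inside $\mathfrak p$ all lie in $\mathfrak P\cap A=\widehat{\mathfrak p}\subset\mathfrak p$. ∎

## 5. Proof of Theorem B, case 3

Let $\tau\subset N$. The fiber is nonempty by Lemma 2(d).

Let $r$ be the orthogonal projection onto the affine span of $\tau$. Then $U=M\cap r^{-1}(\tau)$ is an open neighborhood of $\tau$ in $M$. By $(*)$, some $h\in A\setminus\mathfrak p$ vanishes outside $U$. Given $f\in B$, use Lemma 1 to define
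$$a=h\cdot(f\circ r)\in A,\qquad g=hf-a\in B.$$
The function $g$ tends to $0$ at every point of $M\cap\overline\tau$. On $\tau$ this is continuity. At the other points it holds because $h$ vanishes there and $|g|\le2|h|\sup|f|$.

Put $G=0$ on $M\cap\overline\tau$, and elsewhere on $M$ put
$$G(x)=\sup_{y\in N}\ |g(y)|\,\max\Bigl(0,\ 1-\frac{\|x-y\|}{\operatorname{dist}(x,\tau)}\Bigr).$$
This function is bounded and semialgebraic. It is continuous off $\overline\tau$, where the terms are locally Lipschitz in $x$, uniformly in $y$. It is continuous at $x_0\in M\cap\overline\tau$ because only points with $\|y-x_0\|\le2\|x-x_0\|$ contribute.

So $G\in A$. It vanishes on $\tau$, hence $G\in\mathfrak p$. Also $|g|\le G$ on $N$. By Lemma 2(c), every $\mathfrak q$ in the fiber contains $g$. As in Step 2, $f\in\mathfrak q$ if and only if $a\in\mathfrak p$, so $\mathfrak q$ is unique. ∎

## 6. The other main theorems of [F]

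Write $\operatorname{Cl}_X(S)$ for the set of primes of $\mathcal S^*(X)$ adhering to $S$, and put $\mathcal Z=\operatorname{Cl}_M(Y)$.

**Corollary 5** ([F, Theorem 1.2]). *The map $\pi$ is surjective, and it is a homeomorphism over the complement of $\mathcal Z$. For $S\subset N$,*
$$\pi(\operatorname{Cl}_N S)=\operatorname{Cl}_M S,\qquad 
\pi^{-1}(\operatorname{Cl}_M S\setminus\mathcal Z)=\operatorname{Cl}_N S\setminus\pi^{-1}(\mathcal Z).$$

*Proof.* By Lemma 2(d), both sides of the first equality are the image of $\operatorname{Spec}\mathcal S^*(S)$. Taking $S=N$ gives surjectivity.

The complement of $\mathcal Z$ is the union of the open sets $\operatorname{Spec}A[1/h]$ with $h|_Y=0$. For such $h$, Lemma 1 gives $hB\subset A$, so $A[1/h]=B[1/h]$. This proves the homeomorphism. The second equality now follows from the first. ∎

**Corollary 6** (compare [F, Theorem 1.3]).

(i) *If $\dim_xM\ge2$ for all $x\in Y$, then $\mathcal Z$ is the smallest closed set over whose complement $\pi$ is a homeomorphism.*

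(ii) *If $Y$ is closed in $M$ and $\dim_xY\le\dim_xM-2$ for all $x\in Y$, then every fiber over $\mathcal Z$ is infinite. So $\mathcal Z$ is the smallest set over whose complement $\pi$ is a homeomorphism.*

(iii) *If $\dim M=1$, then $\mathcal Z=Y$ is finite, and $\pi^{-1}(Y)$ is a finite set of maximal ideals, none of them a point of $N$.*

*Proof.* (i) A point $x\in Y$ has carrier $\{x\}$, so its fiber is infinite by case 1. Any closed set with the stated property thus contains $Y$, hence $\mathcal Z$. Corollary 5 shows that $\mathcal Z$ has the property.

(ii) For $\mathfrak p\in\mathcal Z$, $(*)$ gives $\tau\subset Y$. The hypothesis at a point of $\tau$ gives $e\ge\delta+2$, so case 1 applies.

(iii) The set $Y\subset\overline N\setminus N$ is finite, and its points fall under case 2. Over a maximal ideal, each $\mathfrak q_j$ of Step 1 can be replaced by a maximal ideal containing it. So all $s$ points of the fiber are maximal. None lies in $N$, since $\pi$ fixes the points of $N$. ∎

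**A correction.** In [F, Theorem 1.3(ii)], assertion (ii) is stated without assuming that $Y$ is closed. That assumption is necessary. A point $x\in N\cap\overline Y$ belongs to $\mathcal Z$ and has carrier $\{x\}\subset N$, so its fiber is a single point by case 3. For example, take $M=\mathbb R^3$, $Y=\{(t,0,0):t>0\}$ and $x=0$. Theorem A is not affected.

**Maximal spectra.** Both corollaries also hold for maximal spectra. First, $\pi$ preserves maximality. Let $\mathfrak n\subset B$ be maximal and $a\in A\setminus\mathfrak n$. Choose $b\in B$ with $1-ab\in\mathfrak n$, and $c>\sup|b|$. Then $p=\max(0,1-c|a|)\le|1-ab|$ lies in $\pi(\mathfrak n)$ by Lemma 2(c), and $a^2+p$ is a unit of $A$.

Second, any prime over a maximal ideal can be enlarged to a maximal ideal in the same fiber, preserving adherence. So the surjectivity statements and the lower bounds of Step 1 hold for maximal ideals, and the rest follows by restriction.
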